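\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{titlepage}

\begin{center}
{\large \bf Nonsingular cores \`{a} la Palatini beyond spherical symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the Planck-scale laws obeyed by the nonsingular charged black holes of quadratic Palatini gravity do not rely on spherical symmetry. In any electrovacuum solution, stationary or not, a smooth nondegenerate core is foliated by extremal surfaces. When these are closed, their area is conserved and is bounded below by a fixed fraction of the Planck area times the number of charges. A timelike core must be topologically a sphere and must have less than two Planck areas. It therefore carries at most $16$ charges and, if it is axisymmetric, an angular momentum smaller than $2\hbar/\pi$. On maximal slices ending at such a core, the known mass spectrum becomes a lower bound. We also construct, to first order in the angular momentum, rotating horizonless solutions with bounded curvature.
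\end{abstract}

\end{titlepage}

\section{Introduction}

The singularities of General Relativity (GR) were first met in highly symmetric solutions, and they were accepted as a real prediction only after it was proved that they survive the loss of symmetry \cite{Penrose}. Any structure proposed to replace them should face the same test. A regular interior found in a static, spherical solution may reflect a general property of the field equations, or only the ansatz used to solve them.

A particularly economical proposal is due to Olmo and Rubiera-Garc\'{i}a \cite{OR1,OR2}. They coupled a Maxwell field to the Lagrangian
\be \label{eq:theory}
L=R+l_P^2\,(aR^2+R_{\mu\nu}R^{\mu\nu}) \ ,
\ee
where $l_P$ is the Planck length and the Ricci tensor is that of a connection independent of the metric. The static, spherical solutions with charge $q=N_qe$ develop a core of area
\be \label{eq:Aq}
A_q=\sqrt{2\alpha_{em}}\,N_qA_P \ , \qquad A_P=4\pi l_P^2 \ ,
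\ee
with $\alpha_{em}$ the fine structure constant. The core is nonsingular when the mass takes a particular value $M_*(q)\propto |q|^{3/2}$, and it then has no horizon around it if $N_q<N_c\equiv\sqrt{2/\alpha_{em}}\approx 16.55$. The same solutions arise in Eddington-inspired Born-Infeld gravity \cite{ORS}. The core was later interpreted as a wormhole throat, and the geodesics for other masses \cite{ORP} and spherical accretion \cite{Lobo} have been studied (see \cite{Review} for a review).

Which of these laws remain true for a core that rotates, is distorted, or evolves? As far as we know, the question has not been answered. The exact rotating black holes of \cite{Guerrero} have a nonlinear electromagnetic source. Those of \cite{Afonso} are built on metrics of Newman-Janis type, which do not in general solve the electromagnetic field equations of the associated Einstein frame \cite{Kubiznak}. In that frame the theory is GR with Born-Infeld electrodynamics \cite{Delhom}. Its rotating horizons have been studied \cite{BI1,BI2}, and the spherical core appears there as a conical point charge \cite{TZ,RT}.

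Here we answer the question for smooth nondegenerate cores, using the full nonlinear equations and no symmetry. We prove that such a core is foliated by extremal surfaces. If they are closed, their area is constant and satisfies $A_c\geq A_q$, and they obey an equation of Liouville type that ties $A_c$ to the topology and causal character of the core. This explains the number $N_c$ without solving for the metric. In axial symmetry the area law sharpens to an inequality between area, charge and angular momentum. The solutions of \cite{OR1} attain equality in the area bound and, when $N_q<N_c$, in the mass bound derived below.

\section{Space-time metric and curvature}\label{sec:metric}

We use Gaussian units with $G=c=1$, so that $l_P^2=\hbar$, and put $\lambda=2l_P^2$. The Maxwell field is coupled to the physical metric $g$ and obeys $dF=d{*F}=0$. The tensor $\tau_{\mu\nu}=8\pi T_{\mu\nu}=2F_{\mu\alpha}{F_\nu}^{\alpha}-\frac12 g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}$ is traceless and satisfies ${\tau_\mu}^\alpha{\tau_\alpha}^\nu=\rho^2\delta_\mu^\nu$ with $\rho\geq0$. Variation of the metric gives \cite{OR2}
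\be
(1+a\lambda R)R_{\mu\nu}-\tfrac12 Lg_{\mu\nu}+\lambda R_{\mu\alpha}{R^\alpha}_\nu=\tau_{\mu\nu} \ .
\ee
The trace implies $R=0$, and the root that reduces to GR, which we use throughout, is $R_{\mu\nu}=\tau_{\mu\nu}$. The connection is the Levi-Civita connection of a metric $h$ defined by $\sqrt{-h}\,h^{\mu\nu}=\sqrt{-g}\,(g^{\mu\nu}+\lambda\tau^{\mu\nu})$. The gravitational equations are therefore
\be \label{eq:field}
h_{\mu\nu}=g_{\mu\nu}-\lambda\tau_{\mu\nu} \ , \qquad R_{\mu\nu}(h)=\tau_{\mu\nu} \ .
\ee
Where $\rho\neq0$, the tangent space splits into the two principal planes of $F$, a timelike plane $H$ and a spacelike plane $V$. Let $g_H,g_V$ be the two blocks of $g$ and $\omega_H,\omega_V$ their area forms. Then
\be \label{eq:split}
\tau=\rho\,(g_V-g_H) \ , \qquad h=\sigma_+g_H+\sigma_-g_V \ , \qquad \sigma_\pm=1\pm\lambda\rho \ ,
\ee
and Maxwell's equations say that the two-form
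\be \label{eq:calF}
{\cal F}={*F}+iF=\sqrt{\rho}\;e^{i\alpha}\,(\omega_V+i\omega_H)
\ee
is closed. The phase $\alpha$ measures the local ratio of magnetic to electric field.

In the spherical solutions, with $r_c^4=\lambda q^2$ and $\sigma_\pm=1\pm r_c^4/r^4$,
\be \label{eq:sph}
h=-f\,dt^2+\frac{dx^2}{f}+x^2d\Omega^2 \ , \quad x^2=r^2\sigma_- \ , \quad f=1-\frac{2m(x)}{x} \ , \quad \frac{dm}{dx}=\frac{q^2}{2r^2} \ .
\ee
The core is at $x=0$. The regularity condition of \cite{OR1} is $m(0)=0$, that is,
\be \label{eq:Mstar}
M=M_*(q)=\int_0^\infty\frac{q^2\,dx}{2r^2}=\frac{\Gamma(1/4)^2}{6\sqrt{\pi}}\left(\frac{|q|^3}{2\sqrt\lambda}\right)^{1/2} .
\ee
In that case $g$ and $F$ are smooth at $x=0$, where $\sigma_-$ has a double zero and $f(0)=1-N_q/N_c$.

This motivates the general definition. A \emph{nonsingular core} is a hypersurface $C$ on which $\sigma_-=0$, such that on one side $\sigma_->0$, the field equations hold, and $g$ and $F$ are smooth up to and including $C$. We take it to be \emph{nondegenerate}, meaning that $\sigma_-$ vanishes to at most second order at each point of $C$. Nothing is assumed about symmetry, or about the position of $C$ relative to the principal planes.

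We first show that $d\sigma_-=0$ on $C$, that $V$ is tangent to $C$, and that $V$ is integrable there. All three facts follow because $h$ degenerates at $C$ while its Ricci tensor stays bounded.

Write $\sigma=\sigma_-$ and $k=\sigma_+g_H+g_V$. The metric $k$ is smooth and Lorentzian near $C$, and $h=k_H+\sigma k_V$. Choose null vectors $\ell,n$ spanning $H$ with $k(\ell,n)=-1$, and an orthonormal frame $Y_1,Y_2$ of $(V,k)$. Put $w=k([Y_1,Y_2],\ell)$. For the connection $\nabla$ of $h$, the Koszul formula gives
\be
\nabla_\ell\ell=c_0\ell+\frac{\kappa^A}{\sigma}Y_A \ , \qquad
\nabla_{Y_A}\ell=c_A\ell+\left[\frac{\ell(\sigma)\delta_{AB}-w\,\epsilon_{AB}}{2\sigma}+s_{AB}\right]Y_B \ ,
\ee
where $c_0,c_A,\kappa^A,s_{AB}$ are smooth up to $C$. Also, $\nabla_n\ell$ has no component along $n$, and $\nabla\cdot X=\sigma^{-1}{\rm div}_k(\sigma X)$ for any vector field $X$. It follows that, up to terms $O(1/\sigma)$,
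\be
\nabla\cdot(\nabla_\ell\ell)\simeq0 \ , \qquad \ell(\nabla\cdot\ell)\simeq-\frac{\ell(\sigma)^2}{\sigma^2} \ , \qquad \nabla_\mu\ell^\nu\nabla_\nu\ell^\mu\simeq\frac{\ell(\sigma)^2-w^2}{2\sigma^2} \ .
\ee
By the Ricci identity, $R_{\mu\nu}(h)\ell^\mu\ell^\nu$ is the first of these quantities minus the other two. Hence
\be
0=R_{\mu\nu}(h)\ell^\mu\ell^\nu=\frac{\ell(\sigma)^2+w^2}{2\sigma^2}+O(1/\sigma) \ .
\ee
Thus $\ell(\sigma)=w=0$ on $C$, and the same holds with $n$ in place of $\ell$. On $C$, therefore, $d\sigma$ annihilates $H$ and $[Y_1,Y_2]$ lies in $V$.

Next suppose that near a point $p\in C$ we have $\sigma=y^j$, with $j=1$ or $2$, where $y$ is smooth and $dy$ does not vanish on $V_p$. Choose coordinates $(X^a,z^A)$ centered at $p$, whose coordinate vectors are $k$-orthonormal at $p$ and span $H_p$ and $V_p$ respectively, and such that $y=c\,z^1+O(|X|+|z|^2)$ with $c>0$. The plane $V$ is the kernel of two one-forms $dX^a+B^a_A\,dz^A$ with $B^a_A(p)=0$. Since $[Y_1,Y_2]\in V$ at $p$, the part of $B^a_A\,dz^A$ linear in $z$ is closed. We remove it by adding a quadratic function of $z$ to $X^a$, which leaves $B^a_A=O(|X|+|z|^2)$. Now replace $z$ by $\epsilon z$ and $X$ by $\epsilon^{1+j/2}X$. As $\epsilon\to0$,
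\be
\epsilon^{-2-j}h\ \to\ \eta_{ab}\,dX^adX^b+(c\,z^1)^j\left[(dz^1)^2+(dz^2)^2\right] ,
\ee
with all derivatives, on compact subsets of $z^1>0$. A constant factor in the metric does not change $R_{\mu\nu}$, and the components of $\tau$ in the new coordinates are $O(\epsilon^2)$. The limit must therefore be Ricci flat. However, its Ricci tensor is $\frac{j}{2}(z^1)^{-2}[(dz^1)^2+(dz^2)^2]$, so no such point $p$ exists.

If $d\sigma$ were nonzero at a point of $C$, it would be nonzero on $V$ by the previous step, and this is the excluded case $j=1$. Hence $d\sigma=0$ on $C$. By nondegeneracy we can then write
\be
\sigma_-=y^2 \ , \qquad C=\{y=0\} \ , \qquad dy\neq0 \ ,
\ee
and the case $j=2$ shows that $dy$ annihilates $V$ on $C$. So $V$ is tangent to $C$ and, by the Frobenius theorem, $C$ is foliated by spacelike surfaces tangent to $V$. We call them the \emph{sections} of the core.

Maxwell's equations give further information. On $C$ we have $d\rho=0$, so $d{\cal F}=0$ reads
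\be
i\,d\alpha\wedge(\omega_V+i\omega_H)+d\omega_V+i\,d\omega_H=0 \ .
\ee
We take the real part on $(X,Y_1,Y_2)$ and the imaginary part on $(Y,X_1,X_2)$, with $X,X_1,X_2\in H$ and $Y\in V$. This yields
\be \label{eq:extremal}
d\omega_V(X,Y_1,Y_2)=0 \ , \qquad d\omega_H(Y,X_1,X_2)=0 \qquad {\rm on}\ C \ .
\ee
The first expression is the expansion of a section along its normal $X$. Every section is therefore an extremal surface of the physical metric, and its area element is preserved along the core.

\section{Geometry of the core}\label{sec:core}

From now on we consider \emph{closed} cores, for which $C\cong I\times S$, with $I$ an interval, and the sections are copies of a closed, connected, orientable surface $S$. By (\ref{eq:extremal}) they all have the same area $A_c$. The causal character of $C$ is given by the sign of
\be
\beta=k^{\mu\nu}\partial_\mu y\,\partial_\nu y\,|_C=\tfrac14\,\Box_g\,\sigma_-|_C \ .
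\ee
We assume that along a given section the core is timelike ($\beta>0$), spacelike ($\beta<0$) or null ($\beta\equiv0$). Our aim is to find the limiting form of $h$ near that section.

Label the sections by $t$, and use coordinates $(t,y,\theta^A)$ in which $\partial_t$ and $\partial_y$ span $H$ along $S=\{t=y=0\}$. The plane $V$ is the kernel of two one-forms that reduce to $dt$ and $dy$ on $C$. To leading order near $S$ they are $\vartheta=dt+y\,a$ and $\vartheta'=dy+y\,b$, where $a$ and $b$ now denote one-forms on $S$. Replace $(t,y)$ by $(\epsilon t,\epsilon y)$ and let $g_S$ be the physical metric of $S$. Then $\tau\to g_S/\lambda$, while $\epsilon^{-2}h$ converges with all derivatives, locally in $y>0$, to
\be
h_0=k_{tt}\,\vartheta^2+2k_{ty}\,\vartheta\,\vartheta'+k_{yy}\,\vartheta'^2+y^2g_S \ ,
\ee
with coefficients that depend only on $\theta$. The field equations become
\be \label{eq:limit}
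R_{\mu\nu}(h_0)=(g_S)_{\mu\nu}/\lambda \ .
\ee
Let $\mu^2=k_{ty}^2-k_{tt}k_{yy}$. On $S$ the form $d\omega_H$ is proportional to $(d\mu-\mu b)\wedge dt\wedge dy$, so the second relation in (\ref{eq:extremal}) gives $b=d\ln\mu$. The coordinate $x=\mu y$ then satisfies $dx=\mu\vartheta'$. Absorbing $1/\mu$ into $a$, we obtain
\be \label{eq:h0}
h_0=-f\vartheta^2+2e_1\vartheta\,dx+e_2\,dx^2+x^2\gamma \ , \qquad \vartheta=dt+x\,a \ ,
\ee
where $f=\mu^2\beta$, $\gamma=g_S/\mu^2$, and $e_1,e_2$ are functions on $S$ with $e_1^2+fe_2=1$.

Consider first a core that is not null. The shift $t\to t-e_1x/f$ only changes $a$ by a gradient and brings the metric to the form $h_0=-f\vartheta^2+dx^2/f+x^2\gamma$. The vector $\partial_t$ is a Killing vector, with dual one-form $-f\vartheta$, and by (\ref{eq:limit}) it is annihilated by the Ricci tensor. Hence $d\,{*_0}\,d(f\vartheta)=0$, where $*_0$ is the Hodge dual of $h_0$. Let $\omega_\gamma$ and $\star$ be the area form and Hodge dual of $\gamma$, and write $da=u\,\omega_\gamma$. Up to signs that depend on the orientation and play no role,
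\be
{*_0}\,d(f\vartheta)=-dx\wedge\star\,d\ln|f|+f^2\,\vartheta\wedge\star\,a\pm\frac{fu}{x}\,\vartheta\wedge dx \ .
\ee
Using $d\vartheta=dx\wedge a+x\,da$, the $\vartheta\wedge dx\wedge d\theta^A$ and $dx\wedge\omega_\gamma$ components of its exterior derivative give
\be
d(fu)=0 \ , \qquad \Delta_\gamma\ln|f|+f^2|a|_\gamma^2\pm fu^2=0 \ .
\ee
Since $f$ has a fixed sign and $\oint u\,\omega_\gamma=\oint da=0$, the first equation forces $u=0$. Integrating the second over $S$ then gives $a=0$, and so $f$ is constant. The limit is thus a cone,
\be \label{eq:cone}
h_0=-f\,dt^2+\frac{dx^2}{f}+x^2\gamma \ , \qquad f={\rm const} \ ,
\ee
even if the solution itself has no symmetry. For round $\gamma$ this is the string cloud metric of \cite{Letelier}.

The Ricci tensor of (\ref{eq:cone}) is $(K_\gamma-f)\gamma$, with $K_\gamma$ the Gauss curvature. Since $f\gamma=\beta g_S$, equation (\ref{eq:limit}) becomes an equation for the physical metric of the section,
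\be \label{eq:liouville}
K_S-\frac12\Delta_S\ln|\beta|=\frac1\lambda+\beta \ .
\ee
The spherical solutions satisfy it with $K_S=1/r_c^2$ and $\beta=(1-N_q/N_c)/r_c^2$.

If the core is null, then $f=0$ and $e_1=\pm1$ in (\ref{eq:h0}). The Killing one-form $\pm dx$ is closed, and hence covariantly constant. For a metric with a covariantly constant null vector, the Ricci tensor restricted to the wave fronts $t,x={\rm const}$ is their intrinsic Ricci tensor. Equation (\ref{eq:limit}) then gives $K_\gamma\gamma=g_S/\lambda$. In all three cases the Gauss-Bonnet theorem yields
\be \label{eq:GB}
A_c=2\pi\lambda\,\chi(S)-\lambda\oint_S\beta\,dA \ ,
\ee
where $\chi$ is the Euler characteristic. This use of the Gauss-Bonnet theorem parallels the classical arguments for horizons \cite{Hawking} and wormhole throats \cite{VH}.

The specific Lagrangian has entered only through (\ref{eq:split}). The same proofs apply to any Palatini theory in which $h$ and $R_{\mu\nu}(h)$ are combinations of $g_H$ and $g_V$ with coefficients smooth in $\rho$, provided that the $V$ coefficient of $h$ has a simple zero at some $\rho_c>0$ where its $H$ coefficient is positive. In (\ref{eq:liouville}) and (\ref{eq:GB}), $1/\lambda$ is then replaced by the $V$ coefficient of the Ricci tensor at $\rho_c$.

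\section{Physical aspects}\label{sec:phys}

We begin with the area. On a section, (\ref{eq:calF}) reduces to ${\cal F}=\lambda^{-1/2}e^{i\alpha}dA$, and its integral is $4\pi(q_e+iq_m)$, where $q_e$ and $q_m$ are the electric and magnetic charges. Writing $|q|=(q_e^2+q_m^2)^{1/2}=N_q\sqrt{\alpha_{em}}\,l_P$, we get
\be \label{eq:area}
A_c=\sqrt\lambda\oint_S|{\cal F}|\ \geq\ 4\pi\sqrt\lambda\,|q|=\sqrt{2\alpha_{em}}\,N_qA_P \ ,
\ee
with equality if and only if $\alpha$ is constant on $S$. The area law (\ref{eq:Aq}) therefore holds exactly for every closed core whose field is purely electric, whatever its shape and however it evolves.

Since $4\pi\lambda=2A_P$, equation (\ref{eq:GB}) shows that timelike and null cores have $\chi(S)>0$, so their sections are topological spheres. For spherical topology it gives
\be \label{eq:trich}
A_c<2A_P\ \ ({\rm timelike}) \ , \quad A_c=2A_P\ \ ({\rm null}) \ , \quad A_c>2A_P\ \ ({\rm spacelike}) \ .
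\ee
Combining this with (\ref{eq:area}), a timelike core must have
\be
N_q<\sqrt{2/\alpha_{em}}\approx16.55 \ .
\ee
The threshold found in \cite{OR1} by locating horizons is thus a local restriction, which no distortion or rotation can evade. A core of definite causal character with more charges is spacelike, and by (\ref{eq:cone}) the nearby surfaces $t,x={\rm const}$ are future or past trapped with respect to $h$.

Consider now an axisymmetric solution with $q_m=0$ and a core of spherical topology. Let $\partial_\varphi$ be the rotational Killing vector and define $\psi$ by $d\psi=-i_{\partial_\varphi}F$, with $\psi=0$ on the axis. The duals of the one-form $\tau(\partial_\varphi,\cdot)$ with respect to $h$ and to $g$ differ by $\lambda\rho^2$ times the contraction of $\partial_\varphi$ with the volume form. This term vanishes on axisymmetric hypersurfaces, so the usual Einstein-Maxwell conservation law holds. That is,
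\be \label{eq:J}
J=J_K+\frac{1}{4\pi}\oint\psi\,{*F} \ ,
\ee
where $J_K$ is the Komar integral computed with $h$, is the same on all homologous axisymmetric spheres. In an asymptotically flat solution it is the total angular momentum. Because $\epsilon^{-2}h$ converges, $J_K=O(\epsilon^2)$ on the sphere $y=\epsilon$. At the core, then, the angular momentum is purely electromagnetic.

On $S$ we can write ${\cal F}=d(\eta+i\psi)\wedge d\varphi$. As we go from pole to pole, $\eta+i\psi$ traces a plane curve whose ends lie on the real axis a distance $2|q|$ apart. By (\ref{eq:area}) its length is ${\cal L}=A_c/(2\pi\sqrt\lambda)$. By (\ref{eq:J}), $2J=\int\psi\,d\eta$ is the signed area between the curve and its chord. This is Dido's problem. Take the circular arc with the same length and chord, and close both curves with the complementary arc of that circle. The isoperimetric inequality, which holds for the signed area of any closed curve, shows that the arc maximizes $|J|$. If its half-angle is $\delta\in[0,\pi]$, the area it cuts off is ${\cal L}^2(\delta-\sin\delta\cos\delta)/4\delta^2$. Hence
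\be \label{eq:AJQ}
|J|\leq\hbar\left(\frac{A_c}{2A_P}\right)^2\frac{\delta-\sin\delta\cos\delta}{\delta^2} \ , \qquad \frac{\sin\delta}{\delta}=\frac{A_q}{A_c} \ ,
\ee
with equality exactly for circular arcs, and with $J=0$ when $A_c=A_q$. This is a counterpart for cores of the area-charge-angular momentum inequality for horizons \cite{GJR}. For small $J$ it reads $A_c\geq A_q(1+3J^2/2q^4+\ldots)$, so rotation always enlarges the core. The last factor in (\ref{eq:AJQ}) is largest at $\delta=\pi/2$, where it equals $2/\pi$. Whatever the charge, we therefore have
\be
A_c\geq A_P\sqrt{2\pi|J|/\hbar} \ ,
\ee
and by (\ref{eq:trich}) a timelike core satisfies
\be \label{eq:spin}
|J|<\frac{2}{\pi}\,\hbar \ .
\ee

We turn to the mass. By the same scaling argument, the Hawking energy of the surfaces $t=0$, $y=\epsilon$, computed with $h$, is $O(\epsilon)$. This is the general form of the condition $m(0)=0$. To turn it into a global statement we use the method of Geroch and Jang \cite{Jang}, as made rigorous by Huisken and Ilmanen \cite{HI}. Consider an asymptotically flat slice diffeomorphic to $S^2\times[0,\infty)$, with ADM energy $M$, which meets a timelike core orthogonally along a section, has $\sigma_->0$ elsewhere, and is spacelike and maximal with respect to $h$. Define
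\be
{\cal E}(D)=\frac{\sqrt{1+4\lambda D^2}-1}{2\lambda} \ .
\ee
This function is increasing and convex for $D\geq0$. It satisfies ${\cal E}(cD)\leq c^2{\cal E}(D)$ for $c\geq1$, and ${\cal E}(\sqrt\rho/\sigma_-)=\rho/\sigma_-$.

From (\ref{eq:split}), the Einstein tensor of $h$ is $-(\rho/\sigma_-)h_H+(\rho/\sigma_+)h_V$. If the unit normal $N$ of the slice has a $V$ component of length $\sinh v$, then $G(N,N)\geq(\rho/\sigma_-)\cosh^2v$. From (\ref{eq:calF}) and $\sigma_+\geq\sigma_-$, the flux density $D=|{\cal F}(e,e')|$ through any $h$-orthonormal pair $e,e'$ in the slice is at most $(\sqrt\rho/\sigma_-)\cosh v$. The Hamiltonian constraint then gives ${}^{(3)}\!R\geq2{\cal E}(D)$. This algebraic inequality extends by continuity to points with $\rho=0$.

On such a slice, the weak inverse mean curvature flow of \cite{HI} starts from the minimizing hull of $y=\epsilon$. Passing to the hull increases neither the area nor the integral of the squared mean curvature, so the initial area radius is $O(\epsilon)$ and the initial Hawking energy is at least $-O(\epsilon)$. The flow surfaces are connected and enclose the core, and their area radius $x$ grows continuously to infinity. Their Hawking energy satisfies $dm_H/dx\geq\frac{1}{16\pi}\oint{}^{(3)}\!R$ in the integrated sense, and $\lim m_H\leq M$. Each surface has $\oint D\geq4\pi|q|$. Applying Jensen's inequality and letting $\epsilon\to0$, we find
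\be \label{eq:mass}
M\geq\int_0^\infty\frac{x^2}{2}\,{\cal E}\!\left(\frac{|q|}{x^2}\right)dx=M_*(q) \ .
\ee
The last equality holds because $x^2{\cal E}=q^2/r^2$ in the variables of (\ref{eq:sph}). For $N_q<N_c$, the discrete spectrum of \cite{OR1} thus gives the lowest energy of each charge sector in this class of data.

It remains to see that cores can actually rotate. We perturb the nonsingular solution (\ref{eq:sph}) to first order in $J$. Put $Z=r^2\sigma_+=\sqrt{x^4+4r_c^4}$ and $\nu=N_q/N_c=q^2/r_c^2$, and take
\begin{align}
g&=\frac{1}{\sigma_+}\Big(-f\,\theta_t^2+\frac{dx^2}{f}\Big)+r^2\big(d\theta^2+\sin^2\!\theta\;\theta_\varphi^2\big) \ , \nonumber\\
F&=\frac{q}{Z}\,dx\wedge\theta_t+2\Psi\sin\theta\cos\theta\,d\theta\wedge\theta_\varphi \ ,
\end{align}
where $\theta_t=dt-U\sin^2\!\theta\,d\varphi$, $\theta_\varphi=d\varphi-W\,dt$, and $U,W,\Psi$ are first-order functions of $x$. The field $F$ is already in the form (\ref{eq:calF}), and $\rho$ is unchanged to this order. The only perturbation of $h$ is therefore $h_{t\varphi}=-x^2\varpi\sin^2\!\theta$, with $\varpi=W-fU/x^2$. Maxwell's equations give
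\be
qU=-Z\Psi' \ , \qquad qW'=-2\Psi/Z \ .
\ee
The only new Einstein equation is the $t\varphi$ one, which is the conservation law (\ref{eq:J}) with $\psi=\Psi\sin^2\!\theta$. It reads $J=-x^4\varpi'/6+2q\Psi/3$. Eliminating $U$ and $W$,
\be \label{eq:ode}
\left(\frac{fZ}{x^2}\Psi'\right)'-\frac{2\Psi}{Z}=\frac{4q^2}{x^4}\,(\Psi-\Psi_0) \ , \qquad \Psi_0=\frac{3J}{2q} \ .
\ee
For $l_P=0$ this is solved by $\Psi=qJ/Mx$, the Kerr-Newman value. For $l_P\neq0$ and $\nu\neq1$, the core is a regular singular point, with exponents given by
\be
s(s-3)=\frac{2\nu}{1-\nu} \ .
\ee
There is a particular solution $\Psi_p=\Psi_0+O(x^4)$. It is analytic at the core unless an exponent is an even integer $\geq4$, in which case it can contain logarithms, starting at worst with $x^4\ln x$. Apart from these resonances, smooth rotating cores therefore exist locally at this order, both timelike and spacelike.

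If $\nu<1$, the exponents satisfy $s_+>3$ and $s_-<0$, and $f\geq1-\nu>0$ for all $x\geq0$ because $2m'\leq\nu$. Let $\Psi_+\sim x^{s_+}$ be the corresponding homogeneous solution. The quantity $fZ\Psi_+'/x^2$ vanishes at $x=0$ and increases as long as $\Psi_+>0$. So $\Psi_+$ is positive and increasing everywhere. The exponents at infinity are $2$ and $-1$, and hence $\Psi_+$ grows like $x^2$. There is then exactly one constant $c$ for which $\Psi=\Psi_p+c\Psi_+$ is $O(1/x)$ at infinity. With $W=(2/q)\int_x^\infty(\Psi/Z)\,dx$, the solution is asymptotically flat and has angular momentum $J$. At the core, $U=O(x^p)$ for some $p>2$, with the corresponding bounds on its derivatives. Thus $g$ and $F$ are $C^2$, though not necessarily smoother, and the curvature of $g$ is bounded.

Every horizonless nonsingular solution of \cite{OR1} can therefore be set into slow rotation without developing a curvature singularity. The phase on the core is $\alpha=3J\cos\theta/q^2$. This is linear in the arc length $\eta=-q\cos\theta$, so to this order the curve $\eta+i\psi$ is the circular arc that saturates (\ref{eq:AJQ}).

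For $\nu>1$ both exponents have real part between $1$ and $2$, and both homogeneous solutions make $U''$ unbounded. A slowly rotating nonsingular black hole would require $\Psi_p$ itself to be regular at the horizon and to decay at infinity. We have not determined whether this happens for any value of the charge.

\section{Conclusions}

We have shown that the area law and the critical number of charges found for spherical solutions of quadratic Palatini gravity follow from the regularity of the core, with no symmetry assumption. A closed nondegenerate core is a tube of extremal surfaces whose constant area is at least $\sqrt{2\alpha_{em}}\,N_qA_P$. A timelike core has spherical topology, less than two Planck areas and at most $16$ charges. In axial symmetry its spin is less than $2\hbar/\pi$, and on maximal slices its mass is at least that of the spherical solution.

These are necessary conditions, valid in the full nonlinear theory. The existence of nonspherical cores has been established here only to first order in the rotation, and globally only in the horizonless case. Whether a macroscopic rotating black hole can have a nonsingular core remains open. If it does, and the core is of the type studied here, its area must be at least $A_P\sqrt{2\pi|J|/\hbar}$, however small its charge.

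\begin{thebibliography}{99}

\bibitem{Penrose} R. Penrose, Phys. Rev. Lett. {\bf 14}, 57 (1965).

\bibitem{OR1} G. J. Olmo and D. Rubiera-Garc\'{i}a, {\it Nonsingular charged black holes \`{a} la Palatini}, arXiv:1207.4303.

\bibitem{OR2} G. J. Olmo and D. Rubiera-Garc\'{i}a, Phys. Rev. D {\bf 86}, 044014 (2012), arXiv:1207.6004.

\bibitem{ORS} G. J. Olmo, D. Rubiera-Garc\'{i}a and H. Sanchis-Alepuz, Eur. Phys. J. C {\bf 74}, 2804 (2014).

\bibitem{ORP} G. J. Olmo, D. Rubiera-Garc\'{i}a and A. S\'{a}nchez-Puente, Phys. Rev. D {\bf 92}, 044047 (2015).

\bibitem{Lobo} F. S. N. Lobo, J. Mart\'{i}nez-Asencio, G. J. Olmo and D. Rubiera-Garc\'{i}a, Phys. Rev. D {\bf 90}, 024033 (2014).

\bibitem{Review} G. J. Olmo and D. Rubiera-Garc\'{i}a, {\it Regular black holes in Palatini gravity}, arXiv:2209.05061.

\bibitem{Guerrero} M. Guerrero, G. Mora-P\'{e}rez, G. J. Olmo, E. Orazi and D. Rubiera-Garc\'{i}a, {\it Rotating black holes in Eddington-inspired Born-Infeld gravity: an exact solution}, arXiv:2006.00761.

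\bibitem{Afonso} V. I. Afonso, G. Mora-P\'{e}rez, G. J. Olmo, E. Orazi and D. Rubiera-Garc\'{i}a, {\it An infinite class of exact rotating black hole metrics of modified gravity}, arXiv:2111.12381.

\bibitem{Kubiznak} D. Kubiz\v{n}\'{a}k, T. Tahamtan and O. Sv\'{i}tek, {\it Slowly rotating black holes in nonlinear electrodynamics}, arXiv:2203.01919.

\bibitem{Delhom} A. Delhom, G. J. Olmo and E. Orazi, JHEP {\bf 11}, 149 (2019).

\bibitem{BI1} {\it Rotating black holes in Einstein-Born-Infeld theory}, arXiv:2507.00879.

\bibitem{BI2} {\it Rotating extremal black holes in Einstein-Born-Infeld theory}, arXiv:2509.13099.

\bibitem{TZ} A. S. Tahvildar-Zadeh, {\it On the static spacetime of a single point charge}, arXiv:1012.1400.

\bibitem{RT} J. G. Russo and P. K. Townsend, {\it Black holes and causal nonlinear electrodynamics}, arXiv:2601.07789.

\bibitem{Letelier} P. S. Letelier, Phys. Rev. D {\bf 20}, 1294 (1979).

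\bibitem{Hawking} S. W. Hawking, Commun. Math. Phys. {\bf 25}, 152 (1972).

\bibitem{VH} M. Visser and D. Hochberg, {\it Geometric wormhole throats}, arXiv:gr-qc/9710001.

\bibitem{GJR} M. E. Gabach Cl\'{e}ment, J. L. Jaramillo and M. Reiris, Class. Quantum Grav. {\bf 30}, 065017 (2013).

\bibitem{Jang} R. Geroch, Ann. N. Y. Acad. Sci. {\bf 224}, 108 (1973); P. S. Jang, Phys. Rev. D {\bf 20}, 834 (1979).

\bibitem{HI} G. Huisken and T. Ilmanen, J. Differential Geom. {\bf 59}, 353 (2001).

\end{thebibliography}

\end{document}
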